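# Good gradings of simple Lie algebras in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elashvili and Kac classified the good $\mathbb Z$-gradings of simple Lie algebras in characteristic zero. Their classification was later extended to real gradings, and to good characteristic under the standard hypotheses. We remove all restrictions on the characteristic and the isogeny type. Each Brundan–Goodwin polytope of good gradings either survives entirely modulo $p$ or disappears entirely, and we determine which happens for every nilpotent orbit and every prime.

## 1. The result

Let $G$ be a split connected reductive group over $\mathbb Z$, with maximal torus $T$, character lattice $X$, cocharacter lattice $Y$ and root system $\Phi$. Let $k$ be an algebraically closed field of characteristic $p>0$. Each $\lambda\in Y_{\mathbb R}$ defines a grading $\mathfrak g=\bigoplus_{j\in\mathbb R}\mathfrak g_j$ of the Lie algebra of $G$ over any field. These are the gradings we consider. For a semisimple algebra in characteristic zero they are all the real gradings, up to conjugacy.

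The grading is *good* if some $e\in\mathfrak g_2$ satisfies:

- **(I)** $\operatorname{ad}e:\mathfrak g_j\to\mathfrak g_{j+2}$ is injective for $j\le-1$;
- **(S)** $\operatorname{ad}e:\mathfrak g_j\to\mathfrak g_{j+2}$ is surjective for $j\ge-1$.

### Previous results

Elashvili and Kac [EK] classified the good $\mathbb Z$-gradings in characteristic zero. Brundan and Goodwin [BG] showed that the good real gradings for a given nilpotent element form a polytope. Goodwin and Topley [GT, §3] proved that the same parametrization holds over $k$ under three hypotheses: $p$ is good, the derived group is simply connected, and $\mathfrak g$ has a nondegenerate invariant form. In another direction, Hoyt [Ho] treated basic Lie superalgebras in characteristic zero.

For bad primes, Springer [Sp1] analysed the principal grading. Geck [Ge] and Dong–Yang [DY] studied nondegeneracy of the alternating form on the degree one part of a Dynkin grading. Centralizer dimensions of individual nilpotent elements are also known [He, St].

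These dimensions do not by themselves decide which gradings are good, because a generic element of $\mathfrak g_2$ can change its Bala–Carter type modulo $p$. For example, for the partition $(2,2)$ in $\mathfrak{sp}_4$, the space $\mathfrak g_2$ consists of symmetric $2\times2$ matrices. When $p=2$, the conjugates of the Bala–Carter representative are all alternating.

### Main theorem

**Theorem.** *Let $G$ and $p$ be arbitrary. The grading defined by $\lambda\in Y_{\mathbb R}$ is good over $k$ if and only if the following three conditions hold.*

1. *It is good over $\mathbb C$. Let $\mathcal O$ be the complex orbit of its good elements, and let $L$ be the Bala–Carter Levi subgroup of $\mathcal O$.*
2. *The groups $X/\mathbb Z\Phi_L$ and $Y/\mathbb Z\Phi_L^\vee$ have no $p$-torsion.*
3. *In each simple factor, $\mathcal O$ satisfies the restrictions below.*

*In classical types there is a restriction only when $p=2$ and the type is $B$, $C$ or $D$. The partition of $\mathcal O$ must then have the following form, where $\mu$ is a possibly empty partition.*

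- *Type $B$: $\mu\cup\mu\cup(1)$, or $\mu\cup\mu\cup(3)$ with all $\mu_i\ge3$.*
- *Type $C$: $(1^{2n})$ or $(2,1^{2n-2})$.*
- *Type $D$: $\mu\cup\mu$, or $\mu\cup\mu\cup(a,b)$ with $a,b$ odd, $a-b\in\{2,4\}$, and no $\mu_i$ strictly between $b$ and $a$.*

*In exceptional types, exactly the following orbits are excluded.*

| Type | $p$ | Excluded orbits |
|---|---|---|
| $G_2$ | 2 | $\tilde A_1$, $G_2$ |
| $G_2$ | 3 | $\tilde A_1$, $G_2(a_1)$, $G_2$ |
| $F_4$ | 2 | all except $0$, $A_1$, $A_2$, $A_2+\tilde A_1$ |
| $F_4$ | 3 | $\tilde A_2+A_1$, $F_4$ |
| $E_6$ | 2 | $3A_1$, $A_3+A_1$, $A_5$, $D_4$, $D_5$, $E_6$ |
| $E_6$ | 3 | $2A_2+A_1$, $E_6$ |
| $E_7$ | 2 | $(3A_1)'$, $4A_1$, $(A_3+A_1)'$, $A_3+2A_1$, $A_3+A_2$, $A_3+A_2+A_1$, $(A_5)'$, $A_6$, $D_4$, $D_4+A_1$, $D_5$, $D_5+A_1$, $D_6$, $D_6(a_1)$, $D_6(a_2)$, $E_6$, $E_7$, $E_7(a_1)$, $E_7(a_2)$, $E_7(a_4)$ |
| $E_7$ | 3 | $2A_2+A_1$, $A_5+A_1$, $E_6$, $E_7$ |
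| $E_8$ | 2 | $3A_1$, $4A_1$, $A_2+3A_1$, $A_3+A_1$, $A_3+2A_1$, $A_3+A_2$, $A_3+A_2+A_1$, $2A_3$, $A_5$, $A_5+A_1$, $A_6$, $A_6+A_1$, $A_7$, $D_4$, $D_4+A_1$, $D_4+A_2$, $D_5$, $D_5+A_1$, $D_5+A_2$, $D_5(a_1)+A_2$, $D_6$, $D_6(a_1)$, $D_6(a_2)$, $D_7$, $D_7(a_1)$, $E_6$, $E_6+A_1$, $E_7$, $E_7(a_1)$, $E_7(a_2)$, $E_7(a_4)$, $E_7(a_5)$, $E_8$, $E_8(a_1)$, $E_8(a_2)$, $E_8(a_3)$, $E_8(b_4)$, $E_8(a_5)$, $E_8(b_5)$ |
| $E_8$ | 3 | $2A_2+A_1$, $2A_2+2A_1$, $A_5+A_1$, $A_7$, $E_6(a_3)+A_1$, $E_6$, $E_6+A_1$, $E_7$, $E_8$, $E_8(a_1)$, $E_8(a_3)$, $E_8(b_6)$ |
| $E_8$ | 5 | $A_4+A_3$, $E_8$ |

Condition 1 is the classification of [EK, BG]. What is new is the classification outside the hypotheses of [GT]. In particular, conditions 2 and 3 depend only on $\mathcal O$, and not on the point $\lambda$ of its polytope.

For $SL_n$ and $PGL_n$, a complex good grading survives exactly when $p$ does not divide every part of its partition. For $SO_N$ with $p=2$, it survives exactly when every part greater than 1 has even multiplicity. For $Sp_{2n}$ with $p=2$, no nontrivial good $\mathbb Z$-grading survives.

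Sections 3 and 4 are case-free. The only machine-computed data used in the case analysis are some of Stewart's published Jordan blocks, quoted in §5. Orbit labels and weighted Dynkin diagrams are as in [C], with Bourbaki's numbering of nodes.

## 2. Preliminaries

Conditions (I) and (S) say that certain integral minors do not vanish at $e$. So they are open conditions, and a grading that is good over $k$ is good over $\mathbb C$. If $\lambda$ is good over $\mathbb C$, goodness of $e$ means that every map $\mathfrak g_j\to\mathfrak g_{j+2}$ has maximal rank. Hence
$$e\in\mathfrak g_2(k)\text{ is good}\iff\operatorname{rank}(\operatorname{ad}e)=\dim\mathcal O.\tag{1}$$

From now on assume that $\lambda$ is good over $\mathbb C$. By [EK, Theorem 1.1], [BG, Theorem 20] and Bala–Carter theory, we can choose $L\supset T$ so that
$$\lambda=\delta+z,\qquad z\in Y(S)_{\mathbb R},\qquad S=Z(L)^\circ.$$
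Here $\delta$ is the Dynkin cocharacter of a distinguished orbit of $L$, and a generic element of $\mathfrak l_2(\mathbb C)$ is good for $\lambda$. The grading of $\mathfrak l$ is even and $\dim\mathfrak l_2=\dim L_0/S$.

A subscript $0$ on a group denotes its intersection with the Levi subgroup $G_0$ whose Lie algebra is $\mathfrak g_0$. We write $e_L$ for a generic element of $\mathfrak l_2$.

Call $e\in\mathfrak g_2$ *open* if $[\mathfrak g_0,e]=\mathfrak g_2$. If open elements exist, they form a single open $G_0$-orbit.

## 3. Open elements lie in the Bala–Carter Levi subalgebra

**Proposition 1.** *Every open element of $\mathfrak g_2(k)$ is $G_0$-conjugate to an element of $\mathfrak l_2(k)$.*

*Proof.* For $\nu\in Y(S)_{\mathbb R}$, let $\mathfrak g^i$ be its weight spaces and let $M\supset L$ be its centralizer. An open element lying in $\mathfrak m_2$ is open for $M$. So whenever $\mathfrak m_2(k)$ contains an open element, we may replace $G$ by $M$.

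**Step 0.** *If $Q\supset L$ is parabolic, then $\mathfrak q_2(k)$ contains an open element.*

The morphism $G_0\times^{Q_0}\mathfrak q_2\to\mathfrak g_2$ is proper over $\mathbb Z$ and dominant over $\mathbb C$. It is therefore surjective.

**Step 1.** *If $\dim\mathfrak g_0^i=\dim\mathfrak g_2^i$ for all $i>0$, then $\mathfrak m_2(k)$ contains an open element.*

By Step 0 there is an open $e\in\mathfrak g_2^{\le0}$. Let $x$ be its component in $\mathfrak m_2$. The surjection
$$\operatorname{ad}e:\mathfrak g_0/\mathfrak g_0^{\le0}\to\mathfrak g_2/\mathfrak g_2^{\le0}$$
is block triangular, with square diagonal blocks given by $\operatorname{ad}x$. Thus $\operatorname{ad}x:\mathfrak g_0^{>0}\to\mathfrak g_2^{>0}$ is bijective for this $x$, and hence for generic $x\in\mathfrak m_2$.

By Step 0 again, there is an open element $x+y$ with $x\in\mathfrak m_2$ generic and $y\in\mathfrak g_2^{>0}$. Consider the unipotent group with Lie algebra $\mathfrak g_0^{>0}$. Its orbit through $x$ is both open and closed in $x+\mathfrak g_2^{>0}$. So $x$ is conjugate to $x+y$.

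**Step 2.** *Reduction to Dynkin gradings.*

Take $\nu=z$. Over $\mathbb C$, the $\mathfrak{sl}_2$-strings of $e_L$ in $\mathfrak g^i$ are centred at degree $i$. Let $i>0$. A string containing degree $0$ then contains degree $2$, and the converse holds by (S). Hence Step 1 applies, and we may assume $\lambda=\delta$.

In characteristic zero, the stabilizer $H$ of $e_L$ in $G_0$ is now reductive, with maximal torus $S$. Let $\Sigma$ be its root system. If $\Sigma$ is empty, Step 1 applies to a generic $\nu$ and finishes the proof. Otherwise it suffices to find $\nu$, regular for $\Sigma$, such that $\mathfrak m_2(k)$ contains an open element. Replacing $G$ by $M$ then makes $\Sigma$ empty.

**Step 3.** *The group $L_0$ has a dense orbit $\Omega$ in $\mathfrak l_2(k)$. If $Q$ has Levi factor $L$, every open element of $\mathfrak q_2(k)$ projects into $\Omega$.*

The first assertion follows from Richardson's dense orbit theorem, applied to $\mathfrak l_{\ge2}$. That theorem holds in every characteristic because the number of nilpotent orbits is finite [HS; J, §§2.8, 4.9].

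In every characteristic, the dense orbit has finite stabilizers in $L_0/S$, so it is affine. Its complement is therefore a union of hypersurfaces. Their irreducible equations are semi-invariants with linearly independent characters, and every semi-invariant is a scalar times a monomial in them. The characters span $X(L_0/S)_{\mathbb Q}$, because the stabilizer is finite.

Choose the characteristic zero equations $f_1,\dots,f_r$ to be primitive integral polynomials. Since their characters span, every characteristic $p$ equation divides the reduction of some $f_i$.

The complex open orbit $G_0/H\subset\mathfrak g_2$ is also affine. Let $f$ be a primitive integral equation of its complement. This is a semi-invariant whose character is trivial on $S$. Thus $f(x)=f(x_{\mathfrak l})$ for $x\in\mathfrak q_2$, where $x_{\mathfrak l}$ is the projection to $\mathfrak l_2$. Each $f_i$ divides $f|_{\mathfrak l_2}$, so over $k$ this restriction vanishes outside $\Omega$. Since $f$ does not vanish at open elements, the second assertion follows.

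In characteristic zero, $f(x_{\mathfrak l})\ne0$ implies that $x_{\mathfrak l}$ is itself open. The unipotent orbit argument of Step 1 then shows that the open elements of $\mathfrak q_2$ form a single $Q_0$-orbit in characteristic zero.

**Step 4.** *The choice of $\nu$.*

Identify $X(S)_{\mathbb R}$ with $X(L)_{\mathbb R}\subset X_{\mathbb R}$, and fix a Weyl-invariant inner product. Put $N=|\Sigma^+|$ and
$$\Delta(\psi)=\prod_{\beta\in\Sigma^+}\langle\psi,\beta^\vee\rangle.$$
Let $\chi$ maximize $|\Delta|$ on the unit sphere, and choose $\Sigma^+$ so that $\chi$ is dominant. Then $\Delta(\chi)>0$, and
$$d\Delta_\chi(\psi)=N\Delta(\chi)\,(\psi,\chi).\tag{2}$$
Let $\nu$ be dual to $\chi$. It is regular for $\Sigma$. Choose a parabolic $Q=LU$ such that $\nu$ is nonnegative on the roots of $U$.

Lift an open element $e$ to the ring of Witt vectors of $k$, and consider the scheme
$$\mathcal X=\{gQ_0\in G_0/Q_0:\ g^{-1}e\in\mathfrak q_2\}$$
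over that ring. It is projective. It is smooth because the orbit map of $e$ is smooth. By Step 3, its geometric generic fibre is $H/(H\cap Q)$, a disjoint union of copies of the flag variety of $H^\circ$.

For a character $\psi$ of $L$, let $\mathcal L(\psi)$ be the line bundle on $G_0/Q_0$ whose sections satisfy $\varphi(gq)=\psi(q)\varphi(g)$. Extend this notation linearly to real divisor classes. The class $\mathcal L(\chi)$ is nef, since $\chi$ is dominant for $Q$.

On the generic fibre of $\mathcal X$, Weyl's dimension formula gives $\mathcal L(\psi)^N=c\,\Delta(\psi)$ with $c>0$. Intersection numbers are constant in this family. Differentiating and using (2), we obtain on the special fibre
$$\mathcal L(\psi)\cdot\mathcal L(\chi)^{N-1}=c\,\Delta(\chi)\,\langle\psi,\nu\rangle.\tag{3}$$

**Step 5.** *Conclusion.*

Work over $k$ and fix $x\in\Omega$. Put
$$\mathcal X'=\{gU_0S\in G_0/U_0S:\ g^{-1}e\in x+\mathfrak u_2\}.$$
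By Step 3, the map $\mathcal X'\to\mathcal X_k$ is locally a base change of the orbit map $L_0/S\to\Omega$. It is thus finite and flat of constant positive degree. So $\mathcal X'$ is projective, and (3) holds on it up to a positive factor.

Let $F\ne0$ be a $U_0$-invariant polynomial on $x+\mathfrak u_2$ with $F(sy)=\psi(s)F(y)$ for $s\in S$. Then $\psi$ is a sum of weights of $\mathfrak u$, so $\langle\psi,\nu\rangle\ge0$.

The function $g\mapsto F(g^{-1}e)$ is a section of a line bundle of class $\mathcal L(-\psi)$ on $\mathcal X'$. It vanishes identically on no component, because the orbit map of $e$ is smooth. Since $\mathcal L(\chi)$ is nef, (3) gives $\langle\psi,\nu\rangle\le0$. Hence $\langle\psi,\nu\rangle=0$.

Choose an integral cocharacter $\nu_1$ of $S$ having the same sign as $\nu$ on every root. We have shown that $\nu_1$ fixes all polynomial $U_0$-invariants on $x+\mathfrak u_2$. As $U_0$ is unipotent, these invariants separate generic orbits (Rosenlicht), and all orbits are closed. A generic $y\in x+\mathfrak u_2$ is therefore conjugate to $\lim_{t\to0}\nu_1(t)y\in\mathfrak m_2$. Such a $y$ is open by Steps 0 and 3. ∎

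## 4. Reduction to a property of the orbit

The natural maps $\mathfrak g_{sc}\to\mathfrak g\to\mathfrak g_{ad}$ are bijective on root spaces. Call $\mathcal O$ **$p$-good** if, for its Dynkin grading over $k$, a generic element of degree 2 satisfies (I) on $\mathfrak g_{sc}$ and (S) on $\mathfrak g_{ad}$. This property depends only on $\Phi$, $\mathcal O$ and $p$, and it can be checked on simple factors.

In simply laced types, and for $(F_4,3)$ and $(G_2,2)$, the modules $\mathfrak g_{sc}$ and $\mathfrak g_{ad}$ are dual. In those cases either condition implies the other.

Call a graded $k[e]$-module, with $\deg e=2$, *good* if it satisfies (I) and (S). Write $\mathfrak g(\alpha)$ for the weight spaces of $S$.

**Proposition 2.**

(a) *$\mathcal O$ is $p$-good if and only if its distinguished orbit in $L$ is $p$-good and every $\mathfrak g(\alpha)$ with $\alpha\ne0$, graded by $\delta$, is good for $e_L$.*

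(b) *$\lambda$ is good over $k$ if and only if $\mathcal O$ is $p$-good and condition 2 holds.*

*Proof.* (a) By Proposition 1 for $G_{ad}$, we can test $p$-goodness on $e_L$. Decompose under $S$. The weight zero part of $\mathfrak g_{ad}$ maps onto $\mathfrak l_{ad}$, and $\mathfrak l_{sc}$ injects into the weight zero part of $\mathfrak g_{sc}$. Both maps are bijective in nonzero degrees. This gives (a).

(b) By Proposition 1, $\lambda$ is good if and only if $e_L$ is good for $\lambda$. By (1), this holds if and only if $e_L$ is good for $\delta$. That in turn implies that $\mathcal O$ is $p$-good.

Now assume that $\mathcal O$ is $p$-good. Since the orbit in $L$ is distinguished, the maps $\mathfrak l_{-2}\to(\mathfrak l_{sc})_0$ and $(\mathfrak l_{ad})_0\to\mathfrak l_2$ are bijective. So $e_L$ is good on $\mathfrak g$ exactly when $\mathfrak l_{sc}\to\mathfrak l$ is injective and $\mathfrak l\to\mathfrak l_{ad}$ is surjective. This says that the simple coroots of $L$ are independent in $Y/pY$ and its simple roots are independent in $X/pX$, which is condition 2. ∎

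It remains to show that the $p$-good orbits are those described in condition 3. For exceptional groups in good characteristic every orbit is $p$-good [J, Proposition 5.8].

## 5. Jordan blocks

Let $J_m(c)$ be the string $v_0\mapsto\dots\mapsto v_{m-1}\mapsto0$ with $\deg v_i=c-m+1+2i$. Write $J_m=J_m(0)$.

For $a\ge b$, the cokernel of $e$ on $J_a\otimes J_b$ is $k[x,y]/(x^a,y^b,x+y)=k[y]/(y^b)$. Together with duality, this gives in every characteristic
$$J_a(c)\otimes J_b(c')\text{ is good}\iff|c+c'|<|a-b|+1.\tag{4}$$

By Pieri's rule, the integral form of $\Lambda^rJ_m$ is the cohomology ring of a Grassmannian,
$$\mathbb Z[c_1,\dots,c_r]/(h_{m-r+1},\dots,h_m),\qquad \textstyle\sum_i h_i=(1-c_1+c_2-\cdots)^{-1},$$
with $e$ acting as multiplication by $c_1$. For $r=2$ the cokernel is $\mathbb Z[c_2]/(c_2^{\lfloor m/2\rfloor})$, with basis $v_i\wedge v_{i+1}$ for $i<\lfloor m/2\rfloor$. Hence, for $m\ge2$ and in every characteristic,
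$$\text{the top degree of the cokernel on }\Lambda^2J_m(c)\text{ is }\begin{cases}2c,&m\text{ even},\\2c-2,&m\text{ odd}.\end{cases}\tag{5}$$
In particular, $J_a\otimes J_b$ and $\Lambda^2J_m$ are always good.

As in (1), the reduction of a module with a Dynkin grading is good exactly when it has as many Jordan blocks as in characteristic zero. If $V$ has block sizes $m_i$, then $V\otimes J_b$ has $\sum_i\min(m_i,b)$ blocks. This has the following consequence.

**(T)** If $V$ is good and all its characteristic zero blocks have size at least $b$, then $V\otimes J_b$ is good.

**Lemma 3.** *The following modules fail to be good at exactly the indicated primes.*

| Module | Primes |
|---|---|
| $J_a\otimes J_b\otimes J_2$, $a>b$ | none |
| $J_3\otimes J_3\otimes J_2$ | 3 |
| $\Lambda^2J_4\otimes J_5$, $\Lambda^2J_5\otimes J_2$, $\Lambda^2J_5\otimes J_3$, $\Lambda^2J_7\otimes J_2$ | none |
| $\Lambda^2J_4\otimes J_2$, $\Lambda^2J_4\otimes J_3$ | 2 |
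| $\Lambda^2J_6\otimes J_2$, $\Lambda^2J_6\otimes J_3$ | 3 |
| $\Lambda^2J_5\otimes J_4$, $\Lambda^2J_5\otimes J_5$ | 5 |
| $\Lambda^3J_6$, $\Lambda^3J_7$ | 2 |
| $\Lambda^3J_8$ | 2, 3 |
| $\Lambda^3J_9$ | 3 |

*Proof.* For the triple products, the cokernel is $k[x,y]/(x^b,y^2,(x+y)^a)$. The last relation is zero if $a>b$, and it is $3x^2y$ if $a=b=3$.

For $\Lambda^2J_m\otimes J_b$, the cokernel is $k[c_1,c_2]/(h_{m-1},h_m,c_1^b)$. If $(m,b)=(4,5)$, the relation $c_1^5$ is redundant. In the other cases, one of $h_{m-1},h_m$ is monic in $c_2$ up to sign. Modulo that relation and $c_1^b$, the other one is, up to sign,
$$2c_1c_2\ \ (m=4),\qquad 5c_1^3c_2\ \ (m=5),\qquad 3c_1c_2^2\ \ (m=6),\qquad 0\ \ (m=7).$$
This gives the listed primes.

For $\Lambda^3J_m$, put $c_1=0$, $s=-c_2$ and $t=c_3$. Then
$$(h_4,\dots,h_9)=(s^2,\ 2st,\ s^3+t^2,\ 3s^2t,\ s^4+3st^2,\ 4s^3t+t^3).$$
For $m=6,7,8,9$, the quotient by $h_{m-2},h_{m-1},h_m$ has dimension $3,5,6,8$ respectively, except at the listed primes. At those primes the dimension is larger. ∎

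Let $\mathsf S_a$ be the $2^a$-dimensional spin module, with the action of a regular nilpotent element of $\mathfrak{so}_{2a+1}$.

**Lemma 4.** *Let $p$ be odd. The half-spin modules for the partitions $(2a+1,2b+1)$ with $a>b$ and $4\le a+b\le7$ are good, except possibly for $(9,7)$ with $p=3$. When $a+b=4$, their tensor products with $J_2$ and $J_3$ are also good.*

*Proof.* The half-spin module is $\mathsf S_a\otimes\mathsf S_b$. We have $\mathsf S_0=J_1$, $\mathsf S_1=J_2$, $\mathsf S_2=J_4$ and $\mathsf S_3=J_7\oplus J_1$.

By Chevalley's formula, $\mathsf S_a$ is the cohomology of the spinor variety, with $e$ acting as the hyperplane class. With 2 inverted, this ring has generators $q_1,\dots,q_a$ and relations $q(t)q(-t)=1$, where $q(t)=1+\sum q_it^i$ and $e=q_1/2$ [P, §6].

Modulo $q_1$ we have $q_2=q_4=0$ and $2q_6=q_3^2$. The remaining relations are
$$q_3q_5=0,\qquad q_5^2=-2q_3q_7,\qquad q_6^2=2q_5q_7,\qquad q_7^2=0,$$
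with $q_i=0$ for $i>a$. For $a=4,5,6,7$, the quotient has dimension $2,3,5,8$ in every characteristic other than 2. So these $\mathsf S_a$ are good.

In characteristic zero, the blocks of $\mathsf S_4,\mathsf S_5,\mathsf S_6$ are $(11,5)$, $(16,10,6)$ and $(22,16,12,10,4)$. Now (T), (4) and Lemma 3 prove every assertion except the one about $\mathsf S_4\otimes\mathsf S_3$.

For that case, put $w=q_3-e^3$. The ring $\mathsf S_4$ has relations $w^2=6e^3w-e^6$ and $6e^5w=e^8$. Its quotient by $e^7$ has dimension 12 whenever 6 is invertible. ∎

We also use the following data from Stewart's tables of Jordan blocks on the minimal modules of $E_6$ and $E_7$ [St, Theorem 1.1].

- **(St1)** For the distinguished orbits of $E_6$, the number of blocks on $\mathbf{27}$ is independent of $p$. The number of blocks of size one changes only for $E_6$ and $E_6(a_3)$ with $p=3$. In characteristic zero, $E_6(a_1)$ has blocks $(13,9,5)$.
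- **(St2)** For the distinguished orbits of $E_7$, the number of blocks on $\mathbf{56}$ changes only for $E_7$, $E_7(a_2)$ and $E_7(a_5)$ with $p=2$.
- **(St3)** For $p=2$, the blocks on $\mathbf{56}$ are $(8^2,5^4,4^4,1^4)$ for $D_5(a_1)$ and $(8^2,6^6,2^2)$ for $D_6(a_2)$. Thus $D_5(a_1)$ has blocks $(8,4,4)$ on $\mathbf{16}$, against $(8,6,2)$ in characteristic zero. Likewise $D_6(a_2)$ has six blocks on $\mathbf{32}$, against five.

In bad characteristic these labels denote Richardson orbits of distinguished parabolics. We use the data only when the distinguished orbit is $p$-good. In that case (S) shows that $e_L$ is a Richardson element.

## 6. Classical types

In type $A$, (4) shows that $\mathfrak{gl}(V)$ is good for every Dynkin grading. For odd $p$, the algebras $\mathfrak{so}(V)$ and $\mathfrak{sp}(V)$ are direct summands of $V\otimes V$. So all orbits are $p$-good in these cases. Now let $p=2$.

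### Type D

Let $(V,Q)$ be the graded natural module. The algebra $\mathfrak{so}(V)\cong\Lambda^2V$ consists of the $x$ with $(xv,v)=0$ for all $v$.

Let $e\in\mathfrak{so}(V)_2$. Then $(e^iv,v)=0$ for all $i$ and $v$. Take a homogeneous $v$ generating a longest string, of length $m$, and a homogeneous $w$ with $(e^{m-1}v,w)=1$. They generate isotropic strings in duality, which split off. By induction, $V$ is an orthogonal sum of dual pairs $J_m(c)\oplus J_m(-c)$. Call these strings *rows*.

By (4) and (5), the graded cokernel of $e$ on the self-dual module $\Lambda^2V$ is the same as for the complex nilpotent element with the same rows. For any grading, this gives:

**(D)** If (S) holds on $\Lambda^2V$, then $\Lambda^2V$ is good, and the complex orbit has partition $\mu\cup\mu$, given by the lengths of the rows.

Conversely, centred rows show that every partition $\mu\cup\mu$ is 2-good.

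The algebra $\mathfrak g_{ad}$ is the quotient by scalars of $\{x:(xv,v)=\kappa Q(v)\text{ for some }\kappa\in k\}$. Let $s_0$ be the projection onto one row from each dual pair, and put $Q_0(v)=(s_0v,v)$. The forms $Q$ and $Q_0$ have the same polarization, so $Q=Q_0+(u,\cdot)^2$ for some $u\in V_0$. Conversely, every $u\in V_0$ gives in this way a graded quadratic space isomorphic to $V$.

The larger algebra is spanned by $\mathfrak{so}(V)$ and $s=s_0+u\otimes u$, and $[e,s]=u\wedge eu$. Thus (S) holds on $\mathfrak g_{ad}$ exactly when the class of $u\wedge eu$ spans the cokernel on $\Lambda^2V$ in degrees at least 1.

Suppose that this holds and the class is nonzero. Since $u\wedge eu'+u'\wedge eu=e(u\wedge u')$, the class lies in the sum of the cokernels on the exterior squares of the rows. By (5), there is one row $J_m(c)$ with either $c=1$ and $m$ even, or $c=2$ and $m\ge3$ odd. All other summands of $\Lambda^2V$ satisfy (S).

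By (4), every row $J_{m'}(c')$ outside this dual pair satisfies $c+|c'|<|m-m'|+1$. Equivalently,
$$|m-m'|\ge c\quad\text{and}\quad|c'|<|m\pm c-m'|+1\ \text{ for both signs}.$$
Over $\mathbb C$, replace $J_m(c)\oplus J_m(-c)$ by $J_{m+c}\oplus J_{m-c}$, which has the same graded dimension. The resulting nilpotent element is good by (4) and (5). Its partition is $\mu\cup\mu\cup(m+c,m-c)$, of the form stated in the theorem.

Conversely, given such a partition, take the rows $J_m(\pm c)$ and two copies of each $J_{\mu_i}$. Take $u=v_{\lfloor m/2\rfloor-1}\in J_m(c)$. Then (S) holds on $\mathfrak g_{ad}$.

### Type B

Suppose that $\mathcal O$ is 2-good. The short root vectors span an ideal of $\mathfrak{so}_{2n+1}$. It is the natural module $V$ of the quotient $\mathfrak{so}_{2n}=\Lambda^2V$. Condition (S) passes to this quotient, so (D) applies.

If $V$ is good, the complex element with the same rows is good on $\Lambda^2V\oplus V$. The partition is then $\mu\cup\mu\cup(1)$.

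Suppose that $V$ is not good. In $\mathfrak g_{sc}$, brackets of short root vectors lie in a single line, of degree zero. By (I), the kernel of $e$ on $V$ in degrees at most $-1$ is a line of degree $-2$. By (5), the row containing it has length one. So $J_1(2)$ and $J_1(-2)$ are rows.

By (4), every other row $J_m(c)$ satisfies $|c|+2<m$. Over $\mathbb C$, replace $J_1(2)\oplus J_1(-2)\oplus\mathbb C$ by $J_3$. This gives a good element with partition $\mu\cup\mu\cup(3)$ and all $\mu_i\ge3$.

For the converse, use Proposition 2(a). All factors of $L$ have type $A$. The only modules not already known to be good are $J_{\mu_i}\otimes B$, where $B$ is the three-dimensional module for $B_1$. Here $e$ acts on $B$ with coefficients 1 and 2, so
$$B=J_2(\mp1)\oplus J_1(\pm2).\tag{6}$$
By (4), $J_m\otimes B$ is good for $m\ge3$.

### Type C

For $p=2$, the long root components of $[e,y]$ depend only on the toral component of $y$. All long roots are congruent modulo $2\mathbb Z\Phi$. Hence (S) allows at most one long root of degree at least 1, and its degree must be 2. This leaves the zero and minimal orbits. Both are 2-good by Proposition 2(a), since their modules $\mathfrak g(\alpha)$ are $J_1$ and $J_2$.

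## 7. Type E, and $F_4$ with $p=3$

### 7.1. Orbits whose Bala–Carter Levi subgroup is maximal

Assume that the distinguished orbit of $L$ is $p$-good. Up to duality, the modules $\mathfrak g(\alpha)$ are as follows. We omit those of the forms $J_a$, $J_a\otimes J_b$ and $\Lambda^2J_m$, which are always good.

| $G$ | $L$ | Modules |
|---|---|---|
| $E_6$ | $D_5$ | $\mathbf{16}$ |
| | $A_5$ | $\Lambda^3J_6$ |
| | $A_4+A_1$ | $\Lambda^2J_5\otimes J_2$ |
| | $2A_2+A_1$ | $J_3\otimes J_3\otimes J_2$ |
| $E_7$ | $E_6$ | $\mathbf{27}$ |
| | $D_6$ | $\mathbf{32}$ |
| | $A_6$ | $\Lambda^3J_7$ |
| | $D_5+A_1$ | $\mathbf{16}\otimes J_2$, $\mathbf{10}$ |
| | $A_5+A_1$ | $\Lambda^2J_6\otimes J_2$ |
| | $A_4+A_2$ | $\Lambda^2J_5\otimes J_3$ |
| | $A_3+A_2+A_1$ | $J_4\otimes J_3\otimes J_2$, $\Lambda^2J_4\otimes J_3$ |
| $E_8$ | $E_7$ | $\mathbf{56}$ |
| | $D_7$ | $\mathbf{64}$, $\mathbf{14}$ |
| | $A_7$ | $\Lambda^3J_8$ |
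| | $E_6+A_1$ | $\mathbf{27}\otimes J_2$, $\mathbf{27}$ |
| | $D_5+A_2$ | $\mathbf{16}\otimes J_3$, $\mathbf{10}\otimes J_3$, $\mathbf{16}$ |
| | $A_6+A_1$ | $\Lambda^2J_7\otimes J_2$, $\Lambda^3J_7$ |
| | $A_4+A_3$ | $\Lambda^2J_5\otimes J_4$, $\Lambda^2J_4\otimes J_5$ |
| | $A_4+A_2+A_1$ | $J_5\otimes J_3\otimes J_2$, $\Lambda^2J_5\otimes J_3$, $\Lambda^2J_5\otimes J_2$ |

Sections 5 and 6 decide all of these except $\mathbf{64}$ for $D_7(a_2)=(9,5)$ with $p=2$. We show that this module is good.

Let $W=J_7(2)$, with shift operator $D$, and write $v_{ij\dots}=v_i\wedge v_j\wedge\cdots$. The element $D+v_{23}\in\mathfrak{gl}(W)\oplus\Lambda^2W\subset\mathfrak{so}_{14}$ has degree 2. It acts on the half-spin module $\Lambda^{\rm even}W$, in which $\deg v_I=\sum_{i\in I}(2i-4)-7$.

By §5, the cokernel of $D$ on $\Lambda^4W$ is $k[s,t]/(s^3+t^2,s^2t)$. It follows that the cokernel of $D$ on $\Lambda^{\rm even}W$ in positive degrees consists of two lines, both in $\Lambda^4W$, of degrees 1 and 5.

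The vectors $v_{16}+v_{25}+v_{34}$ and $v_{36}+v_{45}$ are killed by $D$. Multiplication by $v_{23}$ sends them to $v_{1236}$ and $v_{2345}$. These pair nontrivially, respectively, with
$$v_{036}+v_{045}+v_{135}+v_{234}\quad\text{and}\quad v_{016}+v_{025}+v_{034}+v_{124},$$
which are also killed by $D$. So $v_{1236}$ and $v_{2345}$ span the two lines, and $D+v_{23}$ satisfies (S).

By the diagram automorphism, a generic element satisfies (S) on both half-spin modules. These modules are dual, so both are good.

Adding the type $D$ cases from §6, we obtain the complete list of failures for maximal Levi subgroups in simple subdiagrams of $E_8$.

| $p$ | Failures, given that the orbit is $p$-good in $L$ |
|---|---|
| 2 | $3A_1\subset D_4$; $A_3+A_1\subset D_5$; $A_3+A_2\subset D_6$; $2A_3\subset D_7$; $A_5\subset E_6$; $A_6$, $A_3+A_2+A_1$, $D_6(a_2)\subset E_7$; $A_7$, $A_6+A_1$, $D_5(a_1)+A_2$, $E_7(a_5)\subset E_8$ |
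| 3 | $2A_2+A_1\subset E_6$; $A_5+A_1\subset E_7$; $A_7$, $E_6(a_3)+A_1\subset E_8$ |
| 5 | $A_4+A_3\subset E_8$ |

Now consider $F_4$ with $p=3$.

- For $B_3$, the modules are $\mathsf S_3$ and $J_7$, which are good.
- For $C_3$ and $C_3(a_1)$, the nontrivial module $\mathbf{14}$ is a direct summand of $\Lambda^3J_6$ or $\Lambda^3(J_4\oplus J_2)$. It is good by Lemma 3.
- For $A_2+\tilde A_1$, the modules are $J_3\otimes J_2$, $J_3\otimes J_3$, $J_2$ and $J_3$, which are good.
- For $\tilde A_2+A_1$, the module $\operatorname{Sym}^2J_3\otimes J_2$ is a complement to the good module $J_3\otimes J_2$ in $J_3\otimes J_3\otimes J_2$. So it is not good.

### 7.2. Distinguished orbits that are not $p$-good

Take $G$ adjoint. For an even Dynkin grading put $\mathfrak p=\mathfrak g_{\ge0}$ and $\mathfrak u=\mathfrak g_{\ge2}$. Then (S) says that $[\mathfrak p,e]=\mathfrak u$. Passing to a quotient of $\mathfrak p$ gives the *deletion rule*: (S) is inherited by the diagram obtained by deleting a node labelled 2.

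Deleting node 1 from $E_7(a_4)$ gives $(5,3,3,1)$ in $D_6$. Hence $E_7(a_4)$ is not 2-good.

For a second obstruction, let node $i$ have label 2, and define $t\in\operatorname{Lie}T$ by $\alpha_j(t)=\delta_{ij}$. Let $\mathfrak h$ be the centralizer of $t$. Let $d$ be the number of roots of $\mathfrak u\cap\mathfrak h$ that are not sums of two such roots.

**Lemma 5.** *If (S) holds, then $d<\dim\mathfrak g_0$.*

*Proof.* By openness and scaling, some $x\in t+\mathfrak u$ satisfies $[\mathfrak p,x]=\mathfrak u$. Conjugating by positive root subgroups, in order of height, we may assume $x=t+x'$ with $x'\in\mathfrak u\cap\mathfrak h$. Then $[\mathfrak p\cap\mathfrak h,x']=\mathfrak u\cap\mathfrak h$. Projecting to the $d$ indecomposable root spaces gives a surjection from $\mathfrak g_0$ that kills $t$. ∎

Suppose that $\alpha_i$ has coefficient $p$ in the highest root, and that deleting node $i$ leaves a distinguished diagram. That diagram contributes $\dim\mathfrak g_0-1$ roots to $d$. The lowest root with $\alpha_i$-coefficient $p$ contributes one more. So (S) fails. This excludes:

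- the regular orbit of every exceptional group, at every bad prime;
- for $p=2$, the orbits $E_7(a_1)$ and $E_7(a_2)$, using node 1;
- for $p=2$, the orbits $E_8(a_1)$, $E_8(a_2)$, $E_8(a_3)$, $E_8(b_4)$ and $E_8(b_5)$, using node 8;
- for $p=3$, the orbits $E_8(a_1)$ and $E_8(a_3)$, using node 7.

For $E_8(a_5)$ with $p=2$, take $i=1$. Then $\mathfrak h$ has type $D_8$, and $\mathfrak p\cap\mathfrak h$ has successive blocks $GL_1,GL_2,GL_3,SO_4$. So $d=2+6+12=20=\dim\mathfrak g_0$, and Lemma 5 excludes this orbit.

Finally, consider $E_8(b_6)$ with $p=3$. Here
$$\mathfrak g_2=\operatorname{Hom}(k^2\otimes k^3,V)\oplus V^*,\qquad\dim V=4,$$
and $\mathfrak g_0$ acts as $\mathfrak{gl}_2\oplus\mathfrak{gl}_3\oplus\mathfrak{gl}_4\oplus\mathfrak{gl}_1$.

The multiplication of binary forms $\operatorname{Sym}^1\otimes\operatorname{Sym}^2\to\operatorname{Sym}^3=V$ is a generic element of the first summand. Indeed, it is the rigid Kronecker module of dimension $(3,4)$, whose endomorphisms are scalars. Its infinitesimal stabilizer therefore acts on $V$ through the natural $\mathfrak{gl}_2$ and scalars.

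This $\mathfrak{gl}_2$ kills $x^3$ and $y^3$. So the stabilizer acts by scalars on a two-dimensional quotient of $V^*$, and $\mathfrak g_0\to\mathfrak g_2$ cannot be onto.

### 7.3. The remaining distinguished orbits are $p$-good

**Cyclic elements.** We adapt the cyclic element method of Kostant and Springer to the following five cases.

| Orbit | $E_6(a_1)$ | $E_7(a_1)$ | $E_8(a_1)$ | $E_8(a_2)$ | $E_8(a_4)$ |
|---|---|---|---|---|---|
| $p$ | 2 | 3 | 5 | 3 | 2 |
| $m$ | 9 | 14 | 24 | 20 | 15 |
| $q$ | 64 | 729 | 25 | 81 | 16 |

Here $2m-2$ is the top degree of the grading, $\zeta$ is a primitive $m$th root of unity, and $q=|\mathbb F_p(\zeta)|$.

Over $\mathbb C$, the element $\sigma=(\delta/2)(\zeta)$ is conjugate to a lift of a regular Weyl group element $w$ of order $m$ [Sp2, §9; EKV]. The characteristic polynomial of $w$ is the $m$th cyclotomic polynomial, multiplied by $x+1$ in type $E_7$. In particular, all lifts of $w$ are conjugate. Since $p\nmid m$, the same conjugacy holds over $k$: both elements stay semisimple, and they have the same values on Weyl characters.

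Let $x\in\operatorname{Hom}(\mathbb Z\Phi,k)$ be a $\zeta$-eigenvector of $w$, and let $\Psi$ be the set of roots killing $x$. We claim that $\Psi$ is empty.

Suppose not. As $w$ acts freely on the roots, $\mathbb Q\Psi$ contains the $m$th cyclotomic part of $\mathbb Q\Phi$. So $x$ is nonzero on $\Lambda=\mathbb Z\Phi\cap\mathbb Q\Psi$, and $x(\Lambda)$ is a vector space over $\mathbb F_p(\zeta)$. Hadamard's inequality now gives
$$q^2\le[\Lambda:\mathbb Z\Psi]^2\le\det\mathbb Z\Psi\le2^8.$$
This forces $m=15$ and $\Psi=8A_1$. But a signed permutation matrix of size 8 with irreducible characteristic polynomial has order 16. This contradiction proves the claim.

So the $\zeta$-eigenspace $\mathfrak g_2\oplus\mathfrak g_{2-2m}$ of $\sigma$ contains an element $e+F$ whose centralizer in $\mathfrak g_{sc}$ is toral. An element of negative degree that commutes with $e$ also commutes with $F$, for degree reasons. It is nilpotent, so it is zero. This proves (I) in the five cases.

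The deletion rule then shows that $E_6(a_1)$ and $E_7(a_2)$ are 3-good.

**Perturbation.** We next treat $E_6(a_3)$ for $p=2,3$, $E_7(a_3)$ for $p=2$, and $E_8(a_2)$ for $p=5$. Start, respectively, from the orbits $D_5(a_1)\subset E_6$, $E_6(a_1)\subset E_7$ and $E_7\subset E_8$. They are $p$-good by §7.1.

Let $\varpi$ be the fundamental coweight defining $L$. In characteristic zero, the blocks of $e_L$ in $\varpi$-weight one are $(8,6,2)$, $(13,9,5)$ and $(28,18,10)$. Grade $\mathfrak g$ by $\delta+r\varpi$, with $r=3,6,11$ respectively.

The map $\operatorname{ad}e_L$ has its characteristic zero rank in every bidegree. Its cokernel in positive degrees is therefore spanned by a vector $v$ of degree 2 and $\varpi$-weight one, together with the line of $\varpi$-weight two in type $E_8$.

The map $\operatorname{ad}v$ sends $\ker\operatorname{ad}e_L$ onto this cokernel. Indeed, $[d\varpi,v]=v$. In type $E_8$, the bracket is a nondegenerate invariant pairing on the weight one space. Since $v\notin\operatorname{im}\operatorname{ad}e_L$, it pairs nontrivially with the kernel.

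Hence $e_L+tv$ satisfies (S) for generic $t$. Counting strings gives $\dim\mathfrak g_0=\dim\mathfrak g_2=12,13,12$ in the three cases. These good gradings are therefore the Dynkin gradings of distinguished orbits with those centralizer dimensions, namely $E_6(a_3)$, $E_7(a_3)$ and $E_8(a_2)$.

**Subalgebras of maximal rank.** Let $\mathfrak h\subset\mathfrak g$ correspond to a closed subsystem of full rank whose root lattice has index prime to $p$. If $\mathcal O$ contains a $p$-good orbit of $\mathfrak h$ and $\mathfrak g/\mathfrak h$ is good, then $\mathcal O$ is $p$-good.

The following containments are tabulated in [So]. Every listed module is good by §5 and §7.1, using (T) for the tensor products.

| $p$ | $\mathcal O$ | Orbit in $\mathfrak h$ | Summands of $\mathfrak g/\mathfrak h$ |
|---|---|---|---|
| 2 | $E_7(a_5)$ | $A_5+A_2$ | $\Lambda^2J_6\otimes J_3$ |
| 2 | $E_8(a_6)$ | $A_8$ | $\Lambda^3J_9$ |
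| 2 | $E_8(b_6)$ | $E_6(a_1)+A_2$ | $\mathbf{27}\otimes J_3$ |
| 2 | $E_8(a_7)$ | $2A_4$ | $\Lambda^2J_5\otimes J_5$ |
| 3 | $F_4(a_1)$ | $B_4$ | $\mathsf S_4$ |
| 3 | $F_4(a_2)$, $F_4(a_3)$ | $C_3$, $C_3(a_1)$, each $+A_1$ | $\mathbf{14}\otimes J_2$ |
| 3 | $E_7(a_3)$, $E_7(a_4)$, $E_7(a_5)$ | $D_6$, $D_6(a_1)$, $D_6(a_2)$, each $+A_1$ | $\mathbf{32}\otimes J_2$ |
| 3, 5 | $E_8(a_4)$, $E_8(a_5)$, $E_8(a_6)$ | $(15,1)$, $(13,3)$, $(11,5)$ in $D_8$ | $\mathbf{128}$ |
| 3, 5 | $E_8(b_4)$, $E_8(b_5)$, $E_8(a_7)$ | $E_7(a_1)$, $E_7(a_2)$, $E_7(a_5)$, each $+A_1$ | $\mathbf{56}\otimes J_2$ |
| 5 | $E_8(a_3)$ | $E_7+A_1$ | $\mathbf{56}\otimes J_2$ |
| 5 | $E_8(b_6)$ | $(9,7)$ in $D_8$ | $\mathbf{128}$ |

All distinguished orbits in this section are now decided.

### 7.4. All other orbits

Each $\mathfrak g(\alpha)$ lies in a Levi subalgebra in which $\mathfrak l$ is maximal. By Proposition 2(a), an orbit therefore fails to be $p$-good exactly when one of two things happens:

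- a simple factor of its Bala–Carter label is not $p$-good;
- adding one node to a subdiagram representing $L$ creates one of the failures of §7.1.

By §6, the factors of type $D$ that fail are $D_4$, $D_5$, $D_6$, $D_6(a_1)$, $D_7$ and $D_7(a_1)$, for $p=2$. The exceptional factors that fail are listed in §7.2.

For the second alternative, the labels that properly contain a label from §7.1 as a sum of components, and are not already excluded, are the following.

- For $p=2$: $4A_1$, $A_3+2A_1$, $A_2+3A_1$ and $A_5+A_1$.
- For $p=3$: $2A_2+2A_1$.

In $E_8$ they all fail, inside $D_4+A_1$, $D_5+A_1$, $D_4+A_2$, $E_6+A_1$ and $E_6+A_1$ respectively. In $E_7$ the first two fail in the same way.

In $E_7$, the failures $3A_1$, $A_3+A_1$ and $A_5$ lie in a Levi subgroup of type $E_6$, so they are the singly primed classes. The components $3A_1$ of $A_2+3A_1$ and $A_5$ of $A_5+A_1$ are doubly primed. These two orbits of $E_7$ are therefore 2-good.

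In $F_4$ all proper Levi subgroups are classical, so there are no further failures for $p=3$. This proves the rows of the theorem for type $E$ and for $(F_4,3)$.

## 8. Type $G_2$, and $F_4$ with $p=2$

**Type $G_2$.** The orbit $A_1$ has modules $J_1$ and $J_2$, so it is always $p$-good. The orbit $\tilde A_1$ has a four-dimensional module on which $e_L$ acts with coefficients $1,2,3$. It therefore fails for $p=2,3$. The regular orbit fails by §7.2.

The orbit $G_2(a_1)$ is regular in the long root subalgebra $A_2$. That subalgebra has index 3 and complement $J_3\oplus J_3$, so $G_2(a_1)$ is 2-good.

For $p=3$, the two long roots of degree 2 are congruent modulo $3\mathbb Z\Phi$. The corresponding components of $[e,y]$, for $y\in\mathfrak g_0$, depend only on the toral component of $y$. So (S) fails for $G_2(a_1)$.

**Type $F_4$, $p=2$.** The orbits $A_1$ and $A_2$ have only the modules $J_1,J_2,J_3$. The orbit $A_2+\tilde A_1$ has modules $J_3\otimes J_2$, $J_3\otimes B$, $J_2$ and $J_3$, with $B$ as in (6). All three orbits are 2-good.

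Conversely, let $\mathcal O$ be 2-good. Brackets of short root vectors have no long root components. So (S) passes to the Lie algebra of the long root subgroup $\mathrm{Spin}_8$, and then to the Lie algebra of each of its three quotients $SO_8$.

By (D), the resulting orbit in $D_4$ has a partition of the form $\mu\cup\mu$ in all three eight-dimensional representations. By triality it is $(1^8)$, $(2^2,1^4)$ or $(3^2,1^2)$.

For $(3^2,1^2)$, the rows are $J_3(\pm c)$ and $J_1(\pm c')$. By (4) and (5), $|c|<3/2$ and $|c|+|c'|<3$, so all roots of $D_4$ have degree less than 5. The same inequalities (4) and (5) give this bound in the other two cases.

Hence the highest root of $F_4$ has degree at most 4. Besides $0$ and the three orbits above, this leaves only $\tilde A_1$, $A_1+\tilde A_1$ and $\tilde A_2$. These already fail in the Levi subgroup $C_3$ by §6, so they fail in $F_4$ by Proposition 2(a).

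The $p$-good orbits are therefore exactly those in condition 3. With Proposition 2(b), this proves the theorem. ∎

## 9. Two consequences

**Arbitrary fields.** The good elements form one orbit of the connected group $G_0$, and this orbit is defined over $\mathbb F_p$. By Lang's theorem it has an $\mathbb F_p$-point. So the theorem holds for split groups over every field of characteristic $p$.

**Simple quotients.** Let $\mathfrak s$ be the image of $\mathfrak g_{sc}$ in $\mathfrak g_{ad}$. This includes simple algebras such as $\mathfrak{psl}_n$ with $p\mid n$. Condition (S) for $\mathfrak s$ is (S) for $\mathfrak g_{sc}$, and condition (I) for $\mathfrak s$ is (I) for $\mathfrak g_{ad}$. Hence $\lambda$ is good on $\mathfrak s$ exactly when conditions 1 and 3 hold and condition 2 holds for both the simply connected and the adjoint group.
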